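\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\GEinfty}{$G$-$E_{\infty}$}
\newcommand{\term}[1]{\textit{#1}}
\let\sma\wedge
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gl}{gl}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[The multiplicative Wirthm\"uller isomorphism]
{The multiplicative Wirthm\"uller isomorphism characterizes infinite loop spaces}
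\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P43, 55P91; Secondary 19D55, 55P47}

\begin{abstract}
The suspension spectrum of a connected infinite loop space has a norm
to the circle group whose geometric fixed points are its bar
construction.  Blumberg and Mandell suggested that this multiplicative
Wirthm\"uller isomorphism should belong to a theory of equivariant
commutative ring spectra going beyond operads.  We prove that the
isomorphism characterizes the example: a connected augmented
$E_\infty$ ring spectrum with finitely many cells satisfies it if and
only if it is the suspension spectrum of an infinite loop space.  In
finite type, we characterize these ring spectra by the existence of a
multiplicative assembly map to algebraic $K$-theory, and we
characterize infinite loop maps by compatibility with assembly.  We
also show, for every compact Lie group of positive dimension, that no
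theory having the conjectured transfers and tom Dieck splittings for
all subgroups contains the examples that motivated the conjecture.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group, the additive and multiplicative structures of
genuine equivariant spectra run in parallel, with the norm
of~\cite{HHR} in the role of induction.  The parallel breaks down for
the circle group $\T$.  Additively, the Wirthm\"uller isomorphism gives
$(\T_+\sma E)^{\T}\simeq\Sigma E$.  Multiplicatively, the norm of an
$E_\infty$ ring spectrum $A$ is $THH(A)=A\otimes\T$ \cite{ABGHLM}, and
its geometric $\T$-fixed point spectrum is the sphere, whatever $A$ may
be~\cite[2.6]{BHiM}.  In the same way, the multiplicative tom Dieck
splitting of Blumberg--Mandell~\cite[1.4]{BM} has factors only for the
subgroups of finite index.

Blumberg and Mandell point out that suspension spectra of infinite loop
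spaces behave better~\cite[\S5]{BM}.  These have dimension-shifting
multiplicative transfers, and they suggest a norm for augmented ring
spectra that satisfies a \term{multiplicative Wirthm\"uller
isomorphism}
\begin{equation}\label{eq:wirth}
\Phi^{\T}(\text{norm of }A)\simeq A\mathbin{\widehat\otimes}S^1=\bS\sma_A\bS .
\end{equation}
On this evidence they conjecture a structure $\Xi$, finer than any
operadic one, with multiplicative transfers for all closed subgroups
and a tom Dieck splitting to match.  The purpose of this paper is to
determine how far these phenomena extend.  We find
that~\eqref{eq:wirth} is a recognition principle for infinite loop
spaces.

To state the results, we replace an augmented $E_\infty$ ring spectrum
$A=\bS\vee I$ by its augmentation ideal, and we use the word
\term{algebra} for a nonunital $E_\infty$ algebra.  We say that $I$ is
\term{connected} if $\pi_kI=0$ for $k\leq0$.  For a connected spectrum
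$E$, let $\Gamma E$ be the augmentation ideal of
$\Sigma^\infty_+\Omega^\infty E$.  We call an algebra equivalent to some
$\Gamma E$ a \term{group algebra}.  We write $BI$ for the augmentation
ideal of $\bS\sma_A\bS$, $NI$ for that of the genuine $\T$-spectrum
$A\otimes\T$, and $HI$ for the underlying algebra of $NI$.  Collapsing
the base point of the circle gives a nonequivariant map
\[
\ev\colon HI\to BI .
\]

The formula~\eqref{eq:wirth} has content only if the fixed points are
related to the rest of the norm, since any algebra can be glued in
trivially as the geometric $\T$-fixed points; compare~\cite[1.2]{BM2}.
For an algebra $J$ in genuine $\T$-spectra, $\Phi^{\T}J$ is the colimit,
under divisibility, of the algebras $(\Phi^{C_n}J)^{\T/C_n}$.  A map
$x\colon P\to\Phi^{\T}J$ from a compact algebra therefore has
\term{specializations} $x_n\colon P\to\Phi^{C_n}J$ for all sufficiently
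divisible $n$.  The cyclotomic structure identifies $\Phi^{C_n}NI$ with
$HI$.

\begin{defn}\label{defn:wirth}
A \term{Wirthm\"uller norm} for $I$ consists of an algebra $J$ in
genuine $\T$-spectra, a map $NI\to J$ that is an equivalence on
restriction to every finite subgroup, and an equivalence of algebras
$w\colon\Phi^{\T}J\to BI$.  We require that for every map
$x\colon P\to\Phi^{\T}J$ from a compact algebra, the algebra maps
$\ev\circ x_n$ and $w\circ x$ be homotopic for all sufficiently
divisible~$n$.
\end{defn}

For $I=\Gamma E$, the suspension spectrum of the free loop space of
$\Omega^\infty\Sigma E$ gives a Wirthm\"uller norm.  The requirement then
says that evaluation at a point recovers the value of a constant loop.
Our main result is the converse.

\begin{thm}\label{main:wirth}
A connected algebra with finitely many cells has a Wirthm\"uller norm if
and only if it is a group algebra.  More generally, if a connected
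algebra $I$ of finite type has a Wirthm\"uller norm, then there is a
connected spectrum $E$ such that $I$ and $\Gamma E$ are equivalent
algebras after completion at each prime.
\end{thm}

For example, the free algebra on $\Sigma^{-1}\mathbb{C}P^2$ has no
Wirthm\"uller norm, because its mod~$2$ cohomology is not an unstable
module.

When the specializations are compatible with the cyclotomic structure,
we get an integral statement in finite type.  Let $TC(I)$ be the fiber
of $TC(A)\to TC(\bS)$, where $TC$ is integral topological cyclic
homology.  For connected $I$ this algebra is also the fiber of
$K(A)\to K(\bS)$ \cite{DGM,BGT}.  Define an \term{assembly map} for $I$
to be a map of algebras $BI\to TC(I)$ whose composite with
$TC(I)\to HI\to BI$ is an equivalence.  For group algebras, the constant
loops give a natural assembly map $\alpha$, as in~\cite{BHM}.

\begin{thm}\label{main:assembly}
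A connected algebra of finite type has an assembly map if and only if
it is a group algebra.
\end{thm}

\begin{thm}\label{main:maps}
Let $E'$ and $E$ be connected spectra, with $E$ of finite type.  A map
of algebras $f\colon\Gamma E'\to\Gamma E$ is homotopic to one induced by
a map of spectra $E'\to E$ if and only if the algebra maps
$TC(f)\circ\alpha$ and $\alpha\circ Bf$ are homotopic.
\end{thm}

Earlier results recognizing spaces inside stable homotopy theory, such
as those of Klein~\cite{Klein} and Yuan~\cite{Yuan}, begin with a
diagonal map or its dual.  The theorems above assume no diagonal, and
the Hopf algebra structure on $A$ is part of the conclusion.  For
finitely generated discrete abelian groups,
Carmeli--Nikolaus--Yuan~\cite{CNY} show that every $E_\infty$ map of
spherical group rings comes from a homomorphism.  This fails for
connected spectra, since $\Gamma S^k$ is a free algebra, and
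Theorem~\ref{main:maps} identifies the missing condition.

The proofs rest on the construction of a determinant.  Let $g(I)$ denote
the reduced spectrum of units of $A$.  It has a natural trace map
$\tau\colon\Sigma g(I)\to g(TC(I))$.  For a group algebra, the trivial
units split off, giving $g(\Gamma E)\simeq E\vee C(\Gamma E)$.

\begin{thm}\label{main:det}
Let $E$ be a connected spectrum of finite type.  There is a map of
spectra
\[
\delta\colon g(TC(\Gamma E))\to\Sigma C(\Gamma E)
\]
such that $\delta\circ g(\alpha)$ is null and $\delta\circ\tau$ is the
projection.  In particular, $\tau$ is the inclusion of a wedge summand.
\end{thm}

We construct $\delta$ by comparing a multiplicative transfer with the
additive tom Dieck splitting that B\"okstedt--Hsiang--Madsen use
in~\cite[\S5]{BHM}.  On the $j$th Goodwillie layer, the comparison has
degree $1-p^{j-1}$, which is a $p$-adic unit exactly when $j\geq2$.  The
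model for this step is the integral logarithm of Oliver and
Taylor~\cite{Oliver,Taylor}; a similar mechanism appears for
$\delta$-rings in~\cite[\S2]{CNY}.  To pass to the recognition theorems,
we show that an algebra which is a group algebra through dimension $n$
inherits enough of the determinant to be a group algebra through
dimension $n+1$.

These results suggest that $\Xi$ cannot exist in the form that was
hoped for.  We confirm this by a separate and more elementary argument.
The terms in the following statement are defined in
Section~\ref{sec:xi}.

\begin{thm}\label{main:xi}
Let $G$ be a compact Lie group of positive dimension.  Let $\Xi$ be a
refinement of the nonunital \GEinfty\ structure whose free algebras
agree with the free \GEinfty\ algebras on finite subgroups.
\begin{enumerate}
\item The linear part of every dimension-shifting multiplicative
transfer for $\Xi$ becomes null after completion at the family of finite
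subgroups.
\item The suspension spectra of the free infinite loop $G$-spaces on
$G$-connected spaces cannot all be $\Xi$-algebras with their geometric
transfers.  This fails for the transfer from the trivial group to any
circle subgroup.  If the identity component of $G$ is a torus, it also
fails for the transfer from the trivial group to~$G$.
\end{enumerate}
\end{thm}

The hypothesis on free algebras is the conjectured splitting for the
finite subgroups of $G$.  The formal statement of~\cite[5.1]{BM} does
not mention examples, and Theorem~\ref{main:xi} does not exclude
structures that satisfy it with transfers degenerate in the sense
of~(1).  We do not treat the variants over $MO$ and $MU$ that are also
raised in~\cite[\S5]{BM}.

\section{Background on units, norms, and assembly}\label{sec:background}

This section collects standard material.  We work in $\infty$-categories,
so all constructions are derived.  A spectrum is \term{$n$-connective} if
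its homotopy groups vanish below degree $n$.  It has \term{finite type}
if it is bounded below and its homotopy groups are finitely generated.
We write $X_p$ for the $p$-completion, $X_{\leq n}$ for the Postnikov
section, and $D_jX$ for the $j$th extended power.  The functor $B$ is the
suspension in the category of algebras.

Let $g(I)$ be the $1$-connective cover of the fiber of
$\gl_1(\bS\vee I)\to\gl_1\bS$.  We identify $\pi_kg(I)$ with $\pi_kI$ for
$k\geq1$.  The functor $g$ is right adjoint to the functor $\Gamma$ on
connected spectra~\cite{ABGHR}.  Consequently $B\Gamma E\simeq\Gamma\Sigma E$
and $H\Gamma E\simeq\Gamma(\T_+\sma E)$.  For a connected algebra with
trivial multiplication, $g(I)\simeq I$ naturally.  Passing to left
adjoints gives $Q\Gamma E\simeq E$, where $Q$ denotes the derived
indecomposables.

A \term{filtered algebra} is an algebra in towers
$F^1\leftarrow F^2\leftarrow\cdots$ under Day convolution.  The functor
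$F^1$ from filtered algebras to algebras has a left adjoint, which
equips $I$ with its \term{adic filtration}; see~\cite{HH,BrM}.  On the
free algebra on $X$, it is given by $F^j=\bigvee_{i\geq j}D_iX$.
Resolving by free algebras gives the following properties.
\begin{enumerate}
\item[(F1)] $F^1I=I$, and $\gr I$ is the free graded algebra on $QI$ in
weight one.  Thus $\gr^jI\simeq D_jQI$.
\item[(F2)] If $I$ is $n$-connective with $n\geq1$, then $F^jI$ is
$jn$-connective.
\item[(F3)] An algebra map from $I$ to the underlying algebra of a
filtered algebra $J$ refines uniquely to a filtered map.  Its effect on
all the layers is determined by the map $QI\to\gr^1J$.
\end{enumerate}
The adic filtration exists in any presentably symmetric monoidal stable
$\infty$-category, and it commutes with symmetric monoidal
colimit-preserving functors.  By (F1) and (F2), $Q$ detects equivalences
and $p$-adic equivalences of connected algebras.  If $I$ is connected and
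of finite type, then $QI$ and all $F^jI$ have finite type, and $I$ can be
built from finitely many cells in each positive dimension.

In a filtered algebra, $F^{j+1}J\to F^jJ\to\gr^jJ$ is a fiber sequence
of algebras whose last term has trivial multiplication.  When all terms
are connected, we filter $g(J)$ by $F^jg(J)=g(F^jJ)$, and then
$\gr^jg(J)\simeq\gr^jJ$.  For a connected algebra $I$, put
$C(I)=g(F^2I)$.  We obtain a natural cofiber sequence
\begin{equation}\label{eq:kappa}
C(I)\to g(I)\xrightarrow{\ \epsilon\ }QI\xrightarrow{\ \kappa\ }\Sigma C(I).
\end{equation}
The adjoint $\Gamma E\to I$ of a map $u\colon E\to g(I)$ induces
$\epsilon u$ on indecomposables.  This proves the following.

\begin{lem}\label{lem:kappa}
A connected algebra is a group algebra if and only if $\kappa$ is null.
For $I=\Gamma E$, the unit $e\colon E\to g(\Gamma E)$
splits~\eqref{eq:kappa}.
\end{lem}

Let $M$ be a functor from connected spectra to spectra or to
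$p$-complete spectra.  Call a natural filtration of $M$ \term{standard}
if $\gr^jM$ is $j$-homogeneous and $F^jM(E)$ is $jn$-connective for
$n$-connective $E$.  The filtration of $g(\Gamma E)$ is an example.  For a
standard filtration, $M/F^{j+1}M$ is the $j$-excisive approximation of
$M$ \cite[\S1]{Goodwillie}.  This has two consequences.
\begin{enumerate}
\item[(G1)] A natural transformation between functors with standard
filtrations refines uniquely to a filtered one.
\item[(G2)] The groups $\pi_*M(E)\otimes\bQ$ split naturally into
\term{weights}.  Weight $j$ is the part on which multiplication by an
integer $m$ on $E$ acts as $m^j$, and it is identified with
$\pi_*\gr^jM(E)\otimes\bQ$.
\end{enumerate}

We turn to norms.  By a \term{$\T$-algebra} we mean a nonunital
$\T$-$E_\infty$ algebra in genuine $\T$-spectra.  We write $J^u$ for its
underlying algebra.  It has multiplicative transfers
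$\nu_n\colon J^u\to\Phi^{C_n}J$ \cite[\S2]{BM}.  The functor $N$ is left
adjoint to $J\mapsto J^u$.  The equivariant extension of
$I\to HI\to\Phi^{C_n}NI$ identifies $NI$ with $\Phi^{C_n}NI$ on finite
subgroups, along the isomorphism $\T\cong\T/C_n$.  This is the cyclotomic
structure~\cite[1.1, 1.2, 1.5]{ABGHLM}.  It makes $HI$ an algebra in the
cyclotomic spectra of~\cite[\S II.1, \S IV.2]{NS}, and $TC(I)$ is the
equalizer of
\[
\can,\varphi\colon (HI)^{h\T}\rightrightarrows
\textstyle\prod_p((HI)^{tC_p})^{h\T}.
\]

Let $LE$ be the augmentation ideal of the genuine suspension spectrum of
the $\T$-space $Z=\Omega^\infty(\T_+\sma E)$.  By the Wirthm\"uller
isomorphism, $Z$ is the free loop space of $\Omega^\infty\Sigma E$.  The
spectrum $LE$ is a $\T$-algebra with $\Phi^KLE=\Gamma((\T_+\sma E)^K)$,
and its multiplicative transfers are induced by the additive transfers
of $\T_+\sma E$.  The latter give equivalences~\cite[II.6, II.7]{LMS}
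\[
(\T/C_n)_+\sma E\simeq(\T_+\sma E)^{C_n},\qquad
\Sigma E\simeq(\T_+\sma E)^{\T}.
\]
It follows that $N\Gamma E\to LE$ is an equivalence on finite subgroups
and that $\Phi^{\T}LE\simeq B\Gamma E$.

The inclusion of $Z^{\T}$ gives an algebra map $B\Gamma E\to(LE)^{\T}$
that splits the projection to $\Phi^{\T}LE$.  Its composite to
$\Phi^{C_n}LE$ is $\Gamma$ of the circle transfer
$\Sigma E\to(\T/C_n)_+\sma E$.  As a $\T$-invariant map to $H\Gamma E$,
this is naturally independent of $n$, and with the appropriate
orientation it is a section of $\ev$.  So $LE$ is a Wirthm\"uller norm,
and we obtain a natural assembly map
\[
\alpha\colon B\Gamma E\to TC(\Gamma E).
\]
This proves the ``if'' parts of Theorems~\ref{main:wirth}
and~\ref{main:assembly} and the ``only if'' part of
Theorem~\ref{main:maps}.

For connected $I$, the counit $\Gamma g(I)\to I$ gives algebra maps
\[
\Gamma\Sigma g(I)=B\Gamma g(I)\to BI,\qquad
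\Gamma\Sigma g(I)\xrightarrow{\ \alpha\ }TC(\Gamma g(I))\to TC(I).
\]
We denote their adjoints by
\[
\sigma\colon\Sigma g(I)\to g(BI),\qquad
\tau\colon\Sigma g(I)\to g(TC(I)).
\]
Writing $\res$ for the map $TC(I)\to HI$, we have natural homotopies
\begin{equation}\label{eq:sigma}
g(\ev\circ\res)\circ\tau\simeq\sigma,\qquad
\epsilon\circ\sigma\simeq\Sigma\epsilon,\qquad
\tau\circ\Sigma e\simeq g(\alpha)\circ e,
\end{equation}
the last for $I=\Gamma E$.

\section{Tools for units of topological cyclic homology}\label{sec:tools}

In this section we construct the determinant.  Fix a prime $p$.  For a
genuine $\T$-spectrum $J$, let $TF(J)=(\lim_kJ^{C_{p^k}})_p$, with the limit
taken over the inclusions of fixed points.  Equivalently, $TF(J)$ is the
$p$-completion of $F(E\cF_{p+},J)^{\T}$, where $\cF_p$ is the family of
finite $p$-subgroups.  There are lax symmetric monoidal transformations
\[
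\res\colon TF(J)\to J^u_p,\qquad R\colon TF(J)\to TF(\Phi^{C_p}J).
\]
For a bounded below cyclotomic spectrum $X$, passing to the limit in the
description of $X^{C_{p^k}}$ in~\cite[\S II.4]{NS} gives
\begin{equation}\label{eq:TF}
TF(X)\simeq\fib\Bigl(\prod_{m\geq0}X^{h\T}\to\prod_{m\geq0}X^{t\T}\Bigr)_p,
\qquad (x_m)\mapsto(\can x_m-\varphi x_{m+1}).
\end{equation}
Here $R$ is the shift.  Its fiber is $(\Sigma X_{h\T})_p$, on which $\res$
is the circle transfer.  The map $TC(X)_p\to TF(X)$ is the diagonal.  We
keep the names $\alpha$ and $\tau$ for the composites with this map.

Give $HI$ its adic filtration as an algebra in cyclotomic spectra.  This
makes $TC(I)_p$, $TF(NI)$, and $\fib R$ into filtered algebras.

\begin{lem}\label{lem:layers}
Let $I$ be connected, and put $Y_j=(\Sigma D_j(\T_+\sma QI)_{h\T})_p$.
\begin{enumerate}
\item The $j$th layers of $TC(I)_p$, $\fib R$, and $TF(NI)$ are $Y_j$,
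$Y_j$, and $\prod_{m\geq0}Y_j$.  For $I=\Gamma E$, the three filtrations
are standard.
\item The map $\ev\circ\res$ identifies $\gr^1TC(I)_p$ with
$\Sigma QI_p$, and the maps $\ev\circ\res\circ R^m$ identify $\gr^1TF(NI)$
with $\prod_{m\geq0}\Sigma QI_p$.
\item Let $I'\to I$ be a map of connected algebras such that
$QI'\to QI$ has $(n+1)$-connective cofiber.  For $j\geq2$, it induces
isomorphisms on $\pi_kF^jI$ for $k\leq n$, and on $\pi_kF^jTC(I)_p$ and
$\pi_kF^jTF(NI)$ for $k\leq n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
The cyclotomic spectrum $X=QHI$ has underlying Borel $\T$-spectrum
$\T_+\sma QI$, so $X^{tC_p}=0$.  The Frobenius of $\gr^jHI=D_jX$ factors
through $D_j(X^{tC_p})$ and is therefore naturally null.  The formulas for
the layers now follow from~\eqref{eq:TF} and the corresponding formula
for $TC$.  Each of the three functors lowers connectivity by a bounded
amount.  By (F2), the connectivity of $F^j$ therefore tends to infinity
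with $j$, and so it can be read off from the layers.  This proves~(1).

Part~(2) holds because $X^{t\T}=0$ and the composite
$X^{h\T}\to X\to\Sigma QI$ is an equivalence.  In~(3), the cofibers of the
maps on $D_j(QI)$ and $D_j(\T_+\sma QI)$ are $(n+j)$-connective.  The
cofibers on $F^j$ for $j\geq2$ are thus $(n+2)$-connective for $I$ and
$(n+3)$-connective for $TC$ and $TF$.
\end{proof}

By~\eqref{eq:sigma} and part~(2), $\sigma$ and $\tau$ naturally cover the
evident maps out of $\Sigma QI$ on first layers.  They therefore induce
maps $F^2\sigma$ and $F^2\tau$ on $\Sigma C(I)$ for every connected $I$.
On group algebras these agree with the maps provided by (G1), by the
universal property of the first layer.

We now compare two transfers.  For a $\T$-algebra $J$ with $J^u$
connected, let
\[
t\colon\Sigma g(J^u)\to g(TF(J))
\]
be the adjoint of
\[
\Gamma\Sigma g(J^u)\xrightarrow{\ \alpha\ }TF(N\Gamma g(J^u))\to TF(J),
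\]
where the second map comes from the counits.  For $J=NI$, the restriction
of $t$ along $I\to HI$ is $\tau$.  Since $\T$ is abelian, it acts on $NI$
through maps of $\T$-algebras.  The induced action on
$F(E\cF_{p+},NI)^{\T}$ is the inverse of the action through $E\cF_p$.  It is
canonically trivial, because the space of $\T$-maps from $E\cF_p$ to itself
is contractible.  By naturality, $t$ then factors through
$\Sigma g(HI)_{h\T}$, naturally in $I$.

Now take $I=\Gamma E$, so that $TF(NI)\simeq TF(LE)$.  Since $LE$ comes from
the $\T$-space $Z$, inflation and the inclusion $i\colon Z^{C_p}\to Z$ give
a natural algebra map
\[
\iota\colon TF(\Phi^{C_p}LE)\to TF(LE)
\]
with $R\iota\simeq1$ and $\res\circ\iota\simeq i_*\circ\res$.  This is the
tom Dieck splitting of $R$ used in~\cite[\S5]{BHM}.  Let
\[
q\colon g(TF(LE))\to M(E)
\]
be the cofiber of $g(\iota)$.  Then $M(E)\simeq g(\fib R)$, which has a
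standard filtration.  The map $\alpha$ factors through $\iota$ because
$Z^{\T}\subset Z^{C_p}$, so $q\circ g(\alpha)$ is naturally null.  The
composite $qt$ induces a natural map
\[
\lambda\colon(\Sigma g(H\Gamma E)_{h\T})_p\to M(E).
\]
Its source and target both have standard filtrations with layers $Y_j$.

To calculate $\lambda$, suppose that $E$ has finite type.  Then
$V=\pi_*(H\Gamma E)\otimes\bQ_p$ is the free nonunital graded commutative
algebra on classes $v$ and $dv$, where $v$ runs through a basis of
$\pi_*E\otimes\bQ$ and $d$ is the derivation given by the circle action.
A monomial with $j$ factors has weight $j$.  We say that it has
\term{form degree} $b$ if $b$ of the factors are differentials.  By the
Poincar\'e lemma, the complex $(V,d)$ is acyclic.

Identify $\Phi^{C_p}LE$ with $H\Gamma E$.  Then $\nu_p$ is induced by the
projection $\T_+\to(\T/C_p)_+$, which has degrees $1$ and $p$ on $H_0$ and
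$H_1$.  The map $i_*$ is induced by the transfer of this covering, which
has degrees $p$ and $1$.  In weight $j$ and form degree $b$ we therefore
have
\begin{equation}\label{eq:degrees}
\nu_p=p^b,\qquad i_*=p^{j-b}.
\end{equation}

Define $\rho\colon\pi_*M(E)\otimes\bQ\to V$ by
\[
\rho(qy)=\res y-i_*\res Ry .
\]
Under $\pi_*M(E)\cong\pi_*\fib R$, this is the circle transfer.  For
$x\in V$, write $[x]$ for the class of $x$ in the suspended homotopy
orbits.  Rationally, $D_j(\T_+\sma E)$ is a retract of the induced
$\T$-spectrum $\T^j_+\sma E^{\sma j}$.  It follows that every class in
$\pi_*Y_j\otimes\bQ$ has the form $[x]$, that $\rho$ is injective, and
that $\rho[x]=\pm dx$.

\begin{prop}\label{prop:lambda}
For $x\in V$ of weight $j$, we have $\rho\lambda[x]=(1-p^{j-1})\,dx$.
For every connected spectrum $E$, the map
\[
F^2\lambda\colon(\Sigma C(H\Gamma E)_{h\T})_p\to F^2M(E)
\]
is a filtered equivalence.
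\end{prop}

\begin{proof}
Let $J$ be a $\T$-algebra with $J^u$ connected, and let $x\in\pi_kJ^u$.
We claim that rationally
\[
\res t(x)=dx,\qquad \res Rt(x)=d\nu_px .
\]
By naturality, it suffices to take $x$ to be the fundamental class in
$J=N\Gamma S^k$, which we may replace by $LS^k$.  Then $t(x)$ is $\alpha$ of
the fundamental class of $\Gamma S^{k+1}$.  Its image in
$\Phi^{C_n}J=\Gamma((\T/C_n)_+\sma S^k)$ is the Hurewicz image of the
circle transfer, which agrees with $d\nu_nx$ modulo torsion.  The cases
$n=1$ and $n=p$ give the claim.  For $x$ of weight $j$ and form degree $b$,
\eqref{eq:degrees} now gives
\[
\rho\lambda[x]=dx-i_*d\nu_px=(1-p^{j-b-1}p^b)\,dx=(1-p^{j-1})\,dx .
\]

Thus $\gr^j\lambda$ acts on each rational homotopy group of $Y_j$ by
$\pm(1-p^{j-1})$.  A map of $j$-homogeneous functors is an equivalence if
its $j$th cross effect is~\cite[6.1.4.7]{HA}.  The cross effect of $Y_j$ is
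\[
(\Sigma(\T^j/\T)_+\sma E_1\sma\dotsb\sma E_j)_p .
\]
As a functor to $p$-complete spectra, it preserves colimits in each
variable, so we may take every $E_i$ to be $S^1$.  We then have a self-map
of a finite wedge of $p$-complete spheres.  It is a retract of
$\gr^j\lambda$ for $E$ a wedge of $j$ circles.  Since the $p$-adic homology
is torsion free, the self-map acts on it by $\pm(1-p^{j-1})$.  This is a
unit for $j\geq2$.  So $\gr^j\lambda$ is an equivalence for $j\geq2$, and
the result follows from the connectivity of the filtrations.
\end{proof}

The fold map $\nabla\colon HI\to I$ is a $\T$-invariant algebra map and a
retraction of $I\to HI$.  Define $\delta_p$ to be the natural filtered map
\[
F^2g(TF(N\Gamma E))\xrightarrow{\,F^2q\,}F^2M(E)
\xrightarrow{\,(F^2\lambda)^{-1}\,}(\Sigma C(H\Gamma E)_{h\T})_p
\xrightarrow{\,\nabla\,}\Sigma C(\Gamma E)_p .
\]

\begin{prop}\label{prop:delta}
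The map $\delta_p$ has the following properties.
\begin{enumerate}
\item $\delta_p\circ F^2\tau$ is the completion map, and
$\delta_p\circ F^2g(\alpha)$ is null.
\item Let $W$ be the cofiber of
$g(\alpha)\colon g(B\Gamma E)\to g(TC(\Gamma E))$.  The restriction of
$\delta_p$ to $F^2g(TC(\Gamma E)_p)$ factors through a natural map
$W_p\to\Sigma C(\Gamma E)_p$.  We use this to define $\delta_p$ on all of
$g(TC(\Gamma E)_p)$.
\item Let $E$ have finite type and let $y\in\pi_*(TC(\Gamma E)_p)$.
Rationally, $\res y=dx$ for some $x\in V$, and $\delta_py$ is the part of
$\nabla x$ of weight at least two.
\end{enumerate}
\end{prop}

\begin{proof}
Part~(1) holds because $q\tau$ is the restriction of $\lambda$ along
$I\to HI$ and $q\circ g(\alpha)$ is naturally null.  Both statements pass
to $F^2$ by (G1).

For~(2), $W_p$ has a standard filtration, and $\gr^1W_p=0$ by
Lemma~\ref{lem:layers}(2).  The nullhomotopy of $q\circ g(\alpha)$ gives a
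natural map $W_p\to M(E)$.  By (G1) it lifts to a map
$W_p=F^2W_p\to F^2M(E)$ compatible with $F^2q$.

For~(3), the class $\res y$ comes from the homotopy fixed points, so it is
closed and hence exact.  By (G2) we may assume that $y$ has a single weight
$j$.  If $j=1$, then $\delta_py=0$ because the target has nothing in weight
one.  Otherwise, write $x=\sum x_b$ according to form degree.  We have
$\res Ry=\res y$, so $\rho(qy)=\sum(1-p^{j-b-1})\,dx_b$.  Since $\rho$ is
injective, Proposition~\ref{prop:lambda} gives
\[
qy=\sum_b\frac{1-p^{j-b-1}}{1-p^{j-1}}\,\lambda[x_b].
\]
The map $\nabla$ kills $x_b$ for $b>0$, and the coefficient for $b=0$
is~$1$.
\end{proof}

The formula in~(3) does not depend on $p$.  We exploit this with the
following lemma.

\begin{lem}\label{lem:glue}
Let $Y$ be a spectrum, $C$ a spectrum of finite type, and
$h\colon\pi_*Y\to\pi_*C\otimes\bQ$ a homomorphism.  Suppose given for
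each prime $p$ a map $Y\to C_p$ that induces $h$ as a map to
$\pi_*C\otimes\bQ_p$.  Then there is a map $Y\to C$ inducing $h$ and all the
given maps.
\end{lem}

\begin{proof}
The spectrum $C$ is the pullback of $C_{\bQ}$ and $\prod_pC_p$ over
$(\prod_pC_p)_{\bQ}$.  Homotopy classes of maps into a rational spectrum
correspond to homomorphisms of homotopy groups.  The two maps from $Y$ to
$(\prod_pC_p)_{\bQ}$ therefore agree, because the homotopy groups of this
spectrum inject into $\prod_p\pi_*C\otimes\bQ_p$.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

We begin with the two theorems about group algebras.

\begin{proof}[Proof of Theorem~\ref{main:det}]
Since $\alpha$ is split, $\pi_*W$ is a quotient of $\pi_*TC(\Gamma E)$.
For an integral class $y$, the class $x$ in
Proposition~\ref{prop:delta}(3) can be chosen over $\bQ$.  The maps
$W\to\Sigma C(\Gamma E)_p$ thus satisfy the hypothesis of
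Lemma~\ref{lem:glue}, and they come from a map $W\to\Sigma C(\Gamma E)$.
Its composite with $\tau$ on $\Sigma C(\Gamma E)$ is a $p$-adic equivalence
for every $p$, and hence an equivalence.  After composing with the inverse,
we may assume that it is the identity.

Let $\delta$ be the resulting map on $g(TC(\Gamma E))$.  It is null on
$g(\alpha)$, and so on $\tau\circ\Sigma e$ by~\eqref{eq:sigma}.  Thus
$\delta\tau$ is the projection.  Together, $\delta$ and
$\epsilon\circ g(\ev\circ\res)$ give a retraction of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:maps}]
Suppose that $f$ commutes with assembly, and let
$u\colon E'\to g(\Gamma E)$ be its adjoint.  By naturality of $\tau$
and~\eqref{eq:sigma},
\[
\tau\circ\Sigma u\simeq g(TC(f))\circ g(\alpha)\circ e
\simeq g(\alpha)\circ g(Bf)\circ e .
\]
So $\delta\tau\circ\Sigma u$ is null, which says that the component of $u$
in $C(\Gamma E)$ is null.  Hence $u\simeq e\circ a$ for a map
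$a\colon E'\to E$, and $f\simeq\Gamma a$.
\end{proof}

The next proposition is the inductive step in both recognition theorems.

\begin{prop}\label{prop:step}
Let $\Gamma E'\xrightarrow{a}P\xrightarrow{b}I$ be maps of connected
algebras of finite type such that $Qa$ and $Q(ba)$ have
$(n+1)$-connective cofibers.  Suppose that $s\colon BP\to TF(NI)$ is an
algebra map such that, for every $m\geq0$, $\ev\circ\res\circ R^m\circ s$ is
homotopic to $Bb$ as an algebra map to $(BI)_p$.  Then there is a map
\[
r\colon g(P)\to(C(P)_p)_{\leq n}
\]
whose restriction to $C(P)$ induces a self-equivalence of
$(C(P)_p)_{\leq n}$.  In particular, the map
$QP\to\Sigma(C(P)_p)_{\leq n}$ induced by $\kappa$ is null.
\end{prop}

\begin{proof}
Consider the two maps
\[
\tau\circ\Sigma g(b),\quad g(s)\circ\sigma\ \colon\ \Sigma g(P)\to g(TF(NI)).
\]
By (F3), Lemma~\ref{lem:layers}(2), and the hypothesis on $s$, they cover
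homotopic maps $\Sigma QP\to\gr^1TF(NI)$: every component of either map
is $\Sigma Qb$.  A choice of homotopy lifts their difference to a map
\[
\gamma\colon\Sigma g(P)\to F^2g(TF(NI))
\]
whose restriction to $\Sigma C(P)$ is the difference of the induced maps
on $F^2$.  Using Lemma~\ref{lem:layers}(3) for the two equivalences, define
$r$ as the desuspension of
\begin{multline*}
\Sigma g(P)\xrightarrow{\ \gamma\ }(F^2g(TF(NI)))_{\leq n+1}
\simeq(F^2g(TF(N\Gamma E')))_{\leq n+1}\\
\xrightarrow{\ \delta_p\ }(\Sigma C(\Gamma E')_p)_{\leq n+1}
\simeq(\Sigma C(P)_p)_{\leq n+1}.
\end{multline*}

Fix $k\leq n$ and identify $\pi_kC(P)$ with $\pi_kC(\Gamma E')$.  The images
of the groups $\pi_kF^jg(\Gamma E')$ for $j\geq2$ form a finite filtration
of this group.  Let $x\in\pi_kF^jg(\Gamma E')$.  By (G1), $\sigma x$ lies in
$\pi_{k+1}F^jB\Gamma E'$.  Let $z\in\pi_{k+1}F^jTF(N\Gamma E')$ correspond
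to $(s\circ Ba)(\sigma x)$ under Lemma~\ref{lem:layers}(3).
Proposition~\ref{prop:delta}(1) gives
\[
r(x)=x-\delta_pz .
\]

The two algebra maps
\[
s\circ Ba,\quad TF(N(ba))\circ\alpha\ \colon\ B\Gamma E'\to TF(NI)
\]
agree on the first layer, and hence on every layer by (F3).  Their values
on $\sigma x$ therefore differ by a class from $\pi_{k+1}F^{j+1}TF(NI)$.
By Lemma~\ref{lem:layers}(3) again, $z-\alpha(\sigma x)$ comes from
$\pi_{k+1}F^{j+1}TF(N\Gamma E')$.  Since $\delta_p$ is filtered and kills
$\alpha(\sigma x)$, the class $\delta_pz$ has filtration at least $j+1$.  So
$r$ induces the identity on the associated graded group of
$\pi_kC(P)\otimes\bZ_p$, and it is an isomorphism on this group.

The last statement follows because the composite of $\kappa$ with
$\Sigma C(P)\to\Sigma g(P)$ is null.
\end{proof}

For the rest of the section, $I$ is connected and of finite type.  Choose
a CW structure on $E=QI$ with finite skeleta $E^{(n)}$ and $E^{(0)}=0$.

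\begin{lem}\label{lem:skeleta}
If $I$ has a Wirthm\"uller norm or an assembly map, then $\kappa$ is null
on every $E^{(n)}$.
\end{lem}

\begin{proof}
Assume that $\kappa$ is null on $E^{(n)}$.  A lift to $g(I)$ gives an
algebra map $\Gamma E^{(n)}\to I$ that induces the inclusion on
indecomposables.  The algebra $\Gamma E^{(n)}$ is compact, since $g$
preserves filtered colimits.  We can therefore factor this map as
$\Gamma E^{(n)}\xrightarrow{a}P\xrightarrow{b}I$, where $P$ is a connected
algebra with finitely many cells and $Qb$ has $(n+2)$-connective cofiber.
Then $Qa$ and $Q(ba)$ have $(n+1)$-connective cofibers.

For each prime we have a map $s$ as in Proposition~\ref{prop:step}.
Given an assembly map, precompose it with a self-equivalence of $BI$ to
make it a section of $\ev\circ\res$, and take the composite
\[
BP\to BI\to TC(I)\to TF(NI).
\]
Given a Wirthm\"uller norm $J$, consider $x=w^{-1}\circ Bb$.  Since $BP$ is
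compact, $x$ lifts to $(\Phi^{C_\ell}J)^{\T/C_\ell}$ for some $\ell$.  We
may choose $\ell$ so that $\ev\circ x_{\ell'}\simeq Bb$ for all multiples
$\ell'$ of $\ell$.  Let $s$ be the composite
\[
BP\to(\Phi^{C_\ell}J)^{\T/C_\ell}\to TF(\Phi^{C_\ell}J)\simeq TF(NI).
\]
Then $\res\circ R^m\circ s=x_{\ell p^m}$, as required.

The inclusion of $E^{(n+1)}$ factors through $QP$.  By
Proposition~\ref{prop:step}, the restriction of $\kappa$ to $E^{(n+1)}$
becomes null in $\Sigma(C(I)_p)_{\leq n}$.  For dimension reasons it is then
null in $\Sigma C(I)_p$.  This holds for every $p$, and the group
$[E^{(n+1)},\Sigma C(I)]$ is finitely generated, so the restriction is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:wirth}]
If $I$ has finitely many cells, then $E$ is finite, and
Lemmas~\ref{lem:skeleta} and~\ref{lem:kappa} give the result.  In general,
the groups $[\Sigma E^{(n)},\Sigma C(I)_p]$ are finitely generated
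$\bZ_p$-modules, so their $\lim^1$ vanishes.  Hence $\kappa$ is null as a
map to $\Sigma C(I)_p$.  The completion map $E\to E_p$ therefore lifts to
$g(I)_p\simeq g(I_p)$.  The adjoint $\Gamma E\to I_p$ is a $p$-adic
equivalence on indecomposables, and so it is a $p$-adic equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:assembly}]
Let $s\colon BI\to TC(I)$ be an assembly map, normalized to be a section
of $\ev\circ\res$.  By Lemma~\ref{lem:skeleta}, there are maps
$\Gamma E^{(n)}\to I$ approximating $I$ in any desired range of degrees.
It follows that $d$ is acyclic on $\pi_*HI\otimes\bQ$ and that
$\pi_*C(I)\to\pi_*I$ is injective.  We must rule out the possibility that
$\kappa$ is an essential phantom map.

For $v\in\pi_kg(I)$, choose $x\in\pi_kHI\otimes\bQ$ with
\[
dx=\res(\tau v-s\sigma v),
\]
and put $h(v)=\nabla x$.  This is independent of the choice of $x$, even
among classes with coefficients in $\bQ_p$, because $d$ is acyclic and
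$\nabla d=0$.

Apply Proposition~\ref{prop:step} with $E'=E^{(n)}$ and $P=I$.  In its
proof, choose the homotopy in $\gr^1TC(I)_p$, so that $\gamma$ factors
through $F^2g(TC(I)_p)$.  For $k\leq n$, the class $\gamma(v)$ then comes
from $\pi_{k+1}F^2TC(\Gamma E')_p$, by Lemma~\ref{lem:layers}(3).  Classes
in this group have weights at least two, so
Proposition~\ref{prop:delta}(3) shows that $r(v)=h(v)$ in
$\pi_kI\otimes\bQ_p$.  In particular, $h$ takes values in
$\pi_*C(I)\otimes\bQ$.  By Lemma~\ref{lem:glue}, the maps $r$ for the
various primes come from a single map $g(I)\to C(I)_{\leq n}$.

Let $S_n$ be the set of homotopy classes of maps $g(I)\to C(I)_{\leq n}$
that, in degrees at most $n$, induce $h$ rationally and restrict to
isomorphisms on $\pi_*C(I)$.  We have shown that $S_n$ is nonempty.  It is
finite, since any two of its elements differ by a torsion element of the
finitely generated group $[g(I),C(I)_{\leq n}]$.  Truncation maps
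$S_{n+1}$ to $S_n$, so the inverse limit of the $S_n$ is nonempty.  An
element of the limit is realized by a map $g(I)\to C(I)$ that restricts
to an equivalence on $C(I)$.  Thus $\kappa$ is null, and $I$ is a group
algebra.
\end{proof}

\section{Obstructions to structures beyond operads}\label{sec:xi}

In this section we prove Theorem~\ref{main:xi}.  Let $G$ be a compact Lie
group, let $\bN$ denote the free nonunital \GEinfty\ algebra functor, and
let $\cF$ be the family of finite subgroups.  Write
$\widehat J=F(E\cF_+,J)$ for the completion of a $G$-spectrum $J$ at $\cF$.
The argument uses only homotopy categories.

\begin{defn}\label{defn:xi}
A \term{refinement} of the nonunital \GEinfty\ structure is a category
$\Xi$ with a functor to the homotopy category of nonunital \GEinfty\
algebras, such that the composite functor to the $G$-equivariant stable
category has a left adjoint $\bP$.  Its free algebras \term{agree on finite
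subgroups} with the free \GEinfty\ algebras if the canonical map
$\bN X\to\bP X$ is an equivalence on restriction to every finite subgroup,
for all $X$.

Let $K\leq H\leq G$ be closed subgroups with $c=\dim W_HK>0$.  A
\term{dimension-shifting multiplicative transfer} from $K$ to $H$ is a map
of spectra $B^c\Phi^KJ\to\Phi^HJ$ that is natural for $J$ in $\Xi$.  Its
\term{linear part} is the restriction along the suspension map
$\Sigma^c\Phi^KJ\to B^c\Phi^KJ$.
\end{defn}

A structure as in~\cite[5.1]{BM} is a refinement, with $\bP$ the
pushforward of the free $E_\infty$ algebra functor.  Its transfers give
maps as above on forgetting the algebra structures and the Weyl group
actions.  For a finite subgroup, the conjectured splitting is the formula
that~\cite[1.2]{BM} proves for the \GEinfty\ pushforward.  The splittings
for the finite subgroups therefore say that the free algebras agree there.

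\begin{proof}[Proof of Theorem~\ref{main:xi}(1)]
We must show that $\Sigma^c\Phi^KJ\to\Phi^HJ\to\Phi^H\widehat J$ is null.
Let $X$ be the underlying $G$-spectrum of $J$.  The counit $\bP X\to J$
restricts to the identity on $X$.  By naturality, it suffices to show that
\[
\theta\colon\Sigma^c\Phi^KX\to\Sigma^c\Phi^K\bP X\to\Phi^H\bP X
\to\Phi^H\widehat{\bP X}
\]
is null.

Adjoin a generator of degree zero by setting $X'=X\vee\bS$.  Multiplication
by the new generator is a map
\[
X=X\sma\bS\to\bN X'\sma\bN X'\to\bN X'.
\]
It induces compatible maps $\bN X\to\bN X'$ and $\mu\colon\bP X\to\bP X'$.
Sending the new generator to $1$ defines a map of unital algebras
$\bS\vee\bN X'\to\bS\vee\bN X$, which shows that $\bN X\to\bN X'$ has a
retraction as a map of $G$-spectra.  Since the free algebras agree on
finite subgroups, $\Phi^H\widehat\mu$ also has a retraction.

On the other hand, for any algebra $Y$, the skeletal filtration of the bar
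construction $BY$ begins with $\Sigma Y$ and next attaches a cone on the
product $\Sigma Y\sma Y\to\Sigma Y$.  Since $c>0$, the composite
\[
\Sigma^cY\sma Y\to\Sigma^cY\to B^cY
\]
is therefore null.  Take $Y=\Phi^K\bP X'$.  The restriction of $\Phi^K\mu$
to $\Phi^KX$ factors through the product of $Y$.  By naturality of the
transfer, $\Phi^H\widehat\mu\circ\theta$ is null.  Hence $\theta$ is null.
\end{proof}

For part~(2), let $E$ be a genuine $G$-spectrum whose fixed point spectra
are all connected.  Let $J$ be the augmentation ideal of
$\Sigma^\infty_+\Omega^\infty E$, so that $\Phi^KJ=\Gamma(E^K)$.  The
\term{geometric transfer} of~\cite[\S5]{BM} is $\Gamma$ of the additive
transfer $\tr\colon\Sigma^cE^K\to E^H$.  Its linear part takes the Hurewicz
image of a class $x\in\pi_*E^K$ to the Hurewicz image of $\tr x$.

\begin{proof}[Proof of Theorem~\ref{main:xi}(2)]
Let $H\leq G$ have a nontrivial torus as its identity component.  Suppose
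that $J$ underlies a $\Xi$-algebra whose transfer from the trivial group to
$H$ is the geometric one.  Let $x$ be an underlying homotopy class of $E$.
The class $\tr x$ is a homotopy class of the space $(\Omega^\infty E)^H$,
and so it defines $y\in\pi^H_*J$.  By part~(1), $y$ maps to zero in
$\pi_*\Phi^H\widehat J$.  This group is the colimit of the groups
$\pi_*^H(S^U\sma\widehat J)$ over representations $U$ with $U^H=0$, so $y$
maps to zero in one of them.

The group $H$ is the closure of an increasing union of finite subgroups.
We can therefore choose a nontrivial finite subgroup $L\leq H$ with $U^L=0$.
Restrict to $L$, where $J\to\widehat J$ is an equivalence, and take geometric
fixed points.  We find that the Hurewicz image of $\res^H_L\tr x$ in
$\pi_*\Gamma(E^L)$ is zero.  By Lemma~\ref{lem:kappa}, this Hurewicz map is
injective, so
\[
\res^H_L\tr x=0 .
\]

Now let $H$ be a circle subgroup, $E=\Sigma^\infty S^1$, and $x$ the
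fundamental class.  Then $\res^H_L\tr x\in\pi_1^L\bS$ is represented by the
free $L$-manifold $H$.  It lies in the summand $\pi_1\Sigma^\infty_+BL$ of
the tom Dieck splitting, and its image in $H_1(BL)\cong L$ is the class of
the loop $H/L\to BL$.  This is a generator, a contradiction.

Finally, suppose that the identity component of $G$ is a torus.  Take
$H=G$, $E=\Sigma^\infty(G_+\sma S^1)$, and $x$ the class given by the identity
element of $G$.  The underlying class of $\tr x$ maps to the suspended
fundamental class of $G$ in integral homology.  So $\tr x$ is nonzero even on
restriction to the trivial group, and we again have a contradiction.
\end{proof}

\end{document}
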